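# The Multiplicative Anomaly of Non-commuting Laplace-type Operators and the Heat-kernel Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the multiplicative anomaly of the zeta-function determinant for any number of Laplace-type operators on a compact manifold without boundary, in every dimension $D$. The metrics, connections and matrix potentials are arbitrary, and the operators need not commute. For a common metric, the anomaly is an explicit finite rational combination of heat-kernel coefficients of one Laplace-type operator. For two such factors it is also a finite sum of one-loop graphs with a logarithmic weight. Explicit expressions are given for $D=2,4,6$. We show that the anomaly of many factors is determined by sub-products of at most $D$ factors, and that this bound is sharp for even $D$. We also find all pairs with unitary connections and Hermitian potentials whose anomaly vanishes for every mass.

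## 1. Introduction

Zeta-function regularization assigns to an elliptic operator $P$ the determinant $\det P=\exp(-\zeta'(0|P))$, where $\zeta(s|P)=\operatorname{Tr}P^{-s}$ [1, 2]. In one-loop calculations $P$ is often a product of simpler operators. Replacing its determinant by those of the factors introduces an error, the multiplicative anomaly
$$
a(L_1,\dots,L_n)=\ln\det(L_1\cdots L_n)-\sum_{j=1}^n\ln\det L_j. \tag{1.1}
$$

For two commuting operators, Wodzicki expressed (1.1) through his non-commutative residue (see [3]). Elizalde, Vanzo and Zerbini [4] evaluated it for $-\Delta+V_1$ and $-\Delta+V_2$ with constant potentials, and found that it vanishes for odd $D$ and for $D=2$. They also predicted a formula in terms of Feynman diagrams. Elizalde, Cognola and Zerbini [5] wrote the constant-potential result in terms of heat-kernel coefficients. They extended it to variable potentials for $D\le4$, where commutators do not yet contribute. A constant chemical potential was treated in [6]. Castillo-Garate, Friedman and Măntoiu [7] reduced the anomaly of $n$ commuting operators to those of pairs (see also [8]).

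For non-commuting operators the anomaly is known to be local, by work of Friedlander [9], Okikiolu [10], Kontsevich and Vishik [11], and Ouedraogo and Paycha [12]. Its vanishing in odd dimensions, for the operators considered here, goes back to [11]. These general formulas involve residues of operator logarithms, through a Campbell–Hausdorff series or an integral along a path of operators. Barvinsky and Kalugin [13] observe that the difficulty of evaluating them has left the anomaly largely unstudied for physical operators. They compute its divergent part for $D=2,4$.

Our purpose is to compute the finite anomaly without any commutativity assumption. Let $M$ be a compact smooth $D$-manifold without boundary, and let
$$
L_j=-g_j^{ab}\nabla^j_a\nabla^j_b+V_j,\qquad j=1,\dots,n,
$$
act on a complex vector bundle $E$. The Riemannian metrics $g_j$, connections $\nabla^j$ and endomorphisms $V_j$ are smooth and otherwise arbitrary. Heat-kernel coefficients are normalized by $\operatorname{Tr}e^{-tL}\sim\sum_r A_r(L)t^{r-D/2}$.

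Couple the factors cyclically on $E^{\oplus n}$:
$$
\mathcal L(z)=\operatorname{diag}(L_1,\dots,L_n)-zS,\qquad (Su)_j=u_{j-1},
$$
with indices modulo $n$. The coefficients $A_r(\mathcal L(z))$ are polynomials in $z$. For even $D$, set
$$
h_N=\frac1n\,\partial_z^{\,nN}A_{D/2+nN}(\mathcal L(z))\Big|_{z=0},\qquad N=0,1,2,\dots \tag{1.2}
$$

**Theorem 1.** *Let $D$ be even.*

*(i) For arbitrary metrics,*
$$
a(L_1,\dots,L_n)=\lim_{d\to\infty}\sum_{N=1}^{d}\frac{(-1)^N}{N}\binom dN(h_N-h_0). \tag{1.3}
$$

*(ii) If $g_1=\dots=g_n$, so that $\mathcal L(z)$ is of Laplace type, then*
$$
a(L_1,\dots,L_n)=\sum_{N=1}^{D-1}\frac{(-1)^N}{N}\binom{D-1}{N}\binom{nN+D-1}{D-1}(h_N-h_0). \tag{1.4}
$$

The proof interpolates the $h_N$ in $N$, as in the replica method, and differentiates at $N=0$. Several ingredients are borrowed. Fixing a polynomial ambiguity by large-parameter asymptotics is the method of Burghelea, Friedlander and Kappeler [14]. The commutator expansions are of the type used by Connes and Moscovici [15]. Feynman parameters have been applied to commuting factors, for instance in [16], and traces of products of two heat operators were studied by Avramidi [17].

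The paper is organized as follows. Sect. 2 derives the interpolation and proves (1.3). Sect. 3 proves (1.4) and gives a residue formula containing no operator logarithms of the $L_j$. Sect. 4 establishes the diagrammatic formula predicted in [4], and Sect. 5 works out $D=2,4,6$. Sect. 6 gives the non-commutative counterpart of the theorem of [7], and Sect. 7 determines when the anomaly vanishes. After the Conclusions, an Appendix proves the analytic lemma used in Sect. 2.

## 2. Direct calculation from the large-mass expansion

A differential operator with positive scalar principal symbol has only finitely many eigenvalues outside any sector around the positive axis. If it is invertible, its determinant is independent of the spectral cut, taken away from that axis, and is holomorphic in the lower-order coefficients [2, 11]. The logarithm is ambiguous by $2\pi i\mathbb Z$, and we fix this ambiguity by adding a mass. Put
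$$
P_\lambda=(L_1+\lambda)\cdots(L_n+\lambda),\qquad
a(\lambda)=\ln\det P_\lambda-\sum_j\ln\det(L_j+\lambda),
$$
for large $\lambda>0$, with the cut on the negative axis.

**Lemma.** *(a) The function $a(\lambda)$ is a polynomial.*

*(b) One has*
$$
\zeta(s|P_\lambda)=\sum_{k=0}^Dc_k(s)\lambda^{(D-k)/2-ns}+\rho(s,\lambda). \tag{2.1}
$$
*The remainder is holomorphic for $\operatorname{Re}s>-1/(2n)$, and $\partial_\lambda^m\rho=O(\lambda^{-n\operatorname{Re}s-m-1/2})$ locally uniformly in $s$. The $c_k$ vanish for odd $k$ and are regular at $s=0$. Their poles are simple and occur only where $(D-k)/2-ns$ is a non-negative integer. The function $h(s):=c_D(s)$ is holomorphic and polynomially bounded for $\operatorname{Re}s\ge-1/(4n)$.*

By (a) and analytic continuation, $\det P_\lambda=e^{a(\lambda)}\prod_j\det(L_j+\lambda)$ whenever the factors are invertible. We take $a(0)$ as the value of (1.1). For two positive operators, self-adjoint in the same Hilbert space, $P_\lambda$ has positive spectrum for all $\lambda\ge0$, so $a(0)$ is the usual real anomaly.

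We write $(x)_m=x(x+1)\cdots(x+m-1)$. The simplex $T_r=\{\alpha_i\ge0,\ \alpha_1+\dots+\alpha_r=1\}$ carries the usual measure $d\alpha$ of mass $1/(r-1)!$. We shall use Duhamel's expansion in its cyclic form,
$$
\operatorname{Tr}e^{-t(H+X)}=\operatorname{Tr}e^{-tH}+\sum_{r\ge1}\frac{(-t)^r}{r}\int_{T_r}\operatorname{Tr}\big(Xe^{-t\alpha_1H}\cdots Xe^{-t\alpha_rH}\big)\,d\alpha. \tag{2.2}
$$

**Proposition.** *For odd $D$ the anomaly is zero. For even $D$,*
$$
a(L_1,\dots,L_n)=-h'(0),\qquad h(N)=h_N\quad(N=0,1,2,\dots). \tag{2.3}
$$

*Proof.* Differentiating (2.1) at $s=0$ gives
$$
\ln\det P_\lambda=\sum_{k=0}^D\lambda^{(D-k)/2}\big(nc_k(0)\ln\lambda-c_k'(0)\big)+o(1). \tag{2.4}
$$
For odd $D$ only half-integer powers occur, both here and for the single factors. The polynomial $a(\lambda)$ must then vanish.

Let $D$ be even. For a single operator $L$, the Mellin transform gives
$$
c_{2r}(s)=A_r(L)\,\frac{\Gamma(s+r-D/2)}{\Gamma(s)}.
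$$
Thus $c_D=A_{D/2}(L)$ is constant, and $\ln\det(L+\lambda)$ has no constant term. Comparing constant terms in $a(\lambda)$ gives $a(0)=-h'(0)$. The term $\lambda^0\ln\lambda$ must cancel, so $nh(0)=\sum_jA_{D/2}(L_j)=nh_0$.

Now let $N\ge1$ and $k=nN$. Define
$$
\Theta_N(t)=(k-1)!\int_{T_k}\operatorname{Tr}\big(e^{-t\alpha_1L_n}e^{-t\alpha_2L_{n-1}}\cdots e^{-t\alpha_kL_1}\big)\,d\alpha,
$$
where the sequence $n,n-1,\dots,1$ is repeated $N$ times. Applying (2.2) with $X=-zS$ gives
$$
\partial_z^k\operatorname{Tr}e^{-t\mathcal L(z)}\big|_{z=0}=n\,t^k\,\Theta_N(t). \tag{2.5}
$$
The heat expansion is locally uniform in $z\in\mathbb C$ and may be differentiated. Hence $h_N$ is the constant term of $\Theta_N(t)$ as $t\to0$.

Write each resolvent in $P_\lambda^{-N}$ as a Laplace transform. For $m>D/2$,
$$
\operatorname{Tr}(-\partial_\lambda)^mP_\lambda^{-N}=\frac1{(k-1)!}\int_0^\infty t^{k+m-1}e^{-t\lambda}\Theta_N(t)\,dt.
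$$
By Watson's lemma, the coefficient of $\lambda^{-k-m}$ is $(k)_mh_N$. The left side also equals $(-\partial_\lambda)^m\zeta(s|P_\lambda)$ at $s=N$. Differentiation cancels the possible poles in (2.1), and the same coefficient is $(k)_mh(N)$. ∎

*Proof of Theorem 1(i).* Put $f(s)=(h(s)-h(0))/s$, so that $a=-f(0)$. For large $d$, closing the contour to the right gives the Nörlund–Rice formula
$$
\sum_{N=0}^d(-1)^N\binom dNf(N)=\frac1{2\pi i}\int_{\operatorname{Re}s=-1/(4n)}\frac{f(s)\,ds}{(-s)\prod_{j=1}^d(1-s/j)}.
$$
On this line $|1-s/j|\ge1+1/(4nj)$, so the modulus of the product increases to infinity with $d$. The integral tends to zero by dominated convergence. Separating the term $N=0$ gives (1.3). ∎

Below we identify $h$ by Carlson's theorem: a holomorphic, polynomially bounded function in a right half-plane is zero if it vanishes at all large integers.

## 3. The Wodzicki residue and operators with a common metric

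In Sects. 3–6, $D$ is even and all the metrics equal $g$. Fix any Laplace-type operator $L$ for $g$, and put $W_j=L_j-L$. Each $W_j$ has order at most one.

For a differential operator $Q$ of order at most $q$, the trace $\operatorname{Tr}(Qe^{-tL})$ has an expansion in powers of $t$ [18]. In terms of the order-$q$ symbol $\sigma_q(Q)$, it begins with
$$
t^{-(D+q)/2}(2\pi)^{-D}\int_{T^*M}\operatorname{tr}\sigma_q(Q)\,e^{-|\xi|^2}\,d\xi\,dx. \tag{3.1}
$$
Let $b_m(Q)$ be the coefficient of $t^{-m}$. Cyclicity gives $b_m([L,Q])=0$. For $m\ge1$ and invertible $L$, the Mellin transform relates $b_m$ to the Wodzicki residue:
$$
b_m(Q)=\tfrac12(m-1)!\operatorname{res}(QL^{-m}).
$$

Introduce the following linear maps on differential operators:
$$
\delta_jQ=L_jQ-QL,\qquad \Pi(x)=(1+x\delta_1)\cdots(1+x\delta_n).
$$
Each $\delta_j$ raises the order by at most one, because the principal symbols of $L_j$ and $L$ are equal and scalar. Functions of $\Pi$ are understood as formal power series in $x$, and $[x^m]$ extracts a coefficient. Put $H_m=1+\frac12+\dots+\frac1m$ and $H_0=0$.

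**Theorem 2.** *One has*
$$
a(L_1,\dots,L_n)=-\sum_{m=2}^D\frac1{(m-1)!}\;b_m\!\left([x^m]\Big(\frac1{2n}\ln^2\Pi+H_{m-1}\ln\Pi\Big)1\right). \tag{3.2}
$$
*The argument of $b_m$ is a differential operator of order at most $m$.*

*Proof of Theorems 2 and 1(ii).* With $\Lambda=L+\lambda$,
$$
(L_j+\lambda)^{-1}Q=Q\Lambda^{-1}-(L_j+\lambda)^{-1}(\delta_jQ)\Lambda^{-1}.
$$
Iterate this identity and record each additional power of $\Lambda^{-1}$ on the right by $x$. Left multiplication by $(L_j+\lambda)^{-1}$ then acts as $(1+x\delta_j)^{-1}$. Each step lowers the order with parameter by one. Therefore
$$
P_\lambda^{-N}=\sum_{m=0}^DQ_m(N)\Lambda^{-nN-m}+\mathcal R,\qquad Q_m(s)=[x^m]\,\Pi(x)^{-s}1,
$$
where $\mathcal R$ has order at most $-2nN-D-1$ with parameter. For $2nN>D$ this gives $\operatorname{Tr}\mathcal R=O(\lambda^{-nN-1/2})$.

By the Mellin transform and Watson's lemma, the coefficient of $\lambda^{-nN}$ in $\operatorname{Tr}(Q\Lambda^{-nN-m})$ is $b_m(Q)/(nN)_m$. Comparison with (2.1) proves
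$$
h(s)=\sum_{m=0}^D\frac{b_m(Q_m(s))}{(ns)_m} \tag{3.3}
$$
at all large integers. Carlson's theorem extends it to all $s$.

For $m\ge1$, insert
$$
\Pi^{-s}=1-s\ln\Pi+\tfrac12s^2\ln^2\Pi+O(s^3),\qquad
\frac1{(ns)_m}=\frac{1-nsH_{m-1}+O(s^2)}{ns\,(m-1)!}.
$$
Then $a=-h'(0)$ gives (3.2).

The polynomial $Q_m(s)$ has degree at most $m$, and it vanishes at $s=0$ when $m\ge1$. By (3.3), $(ns+1)_{D-1}h(s)$ is therefore a polynomial of degree at most $D-1$. Hence
$$
\Phi(s)=\binom{ns+D-1}{D-1}\frac{h(s)-h(0)}s
$$
is a polynomial of degree at most $D-2$, with $\Phi(0)=-a$. Its $(D-1)$-th finite difference at zero vanishes, which is (1.4). ∎

As a check, take $L_1=L$ and $L_2=L+V$ with $V$ a number. Then $\Pi$ acts on constants as $1+xV$, and (3.2) becomes
$$
a=\sum_{m=2}^{D/2}\frac{(-1)^mH_{m-1}}{2\,m!}\,V^mA_{D/2-m}(L).
$$
This is the result of [4] in the form given in [5].

## 4. Feynman diagrams

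We need one elementary estimate. Consider a product of a fixed number of heat operators of $L$ and the $L_j$, of total time $t\le1$, and of differential operators of total order $q$. Its trace is $O(t^{-(D+q)/2})$, uniformly in the division of the time. Indeed, one heat operator has time comparable to $t$, and the others are uniformly bounded on every Sobolev space.

Define $\omega_{j_1\dots j_r}(\alpha)$ as the constant term of
$$
t^r\operatorname{Tr}\big(W_{j_1}e^{-t\alpha_1L}\cdots W_{j_r}e^{-t\alpha_rL}\big). \tag{4.1}
$$
This is the coefficient of the logarithmic divergence $dt/t$ of a one-loop graph with $r$ insertions, at fixed Feynman parameters.

Move the heat operators to the right by Taylor's formula for $v\mapsto e^{-vL}Qe^{-(u-v)L}$. The estimate above controls the remainders, and we obtain the polynomial
$$
\omega_{j_1\dots j_r}(\alpha)=\sum_{i_2,\dots,i_r\ge0}\ \prod_{u=2}^r\frac{(-\alpha_1-\dots-\alpha_{u-1})^{i_u}}{i_u!}\;
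b_m\big(W_{j_1}(\operatorname{ad}_L^{i_2}W_{j_2})\cdots(\operatorname{ad}_L^{i_r}W_{j_r})\big). \tag{4.2}
$$
Here $m=r+i_2+\dots+i_r$, and only terms with $m\le D$ contribute.

Now set $z=y/t$ in (2.5), and apply (2.2) with $H=L-zS$ and $X=\operatorname{diag}(W_j)$. At each order in $y$, the remainder after $D$ insertions is $O(t^{1/2})$. Since $e^{-t\alpha H}=e^{-t\alpha L}e^{y\alpha S}$,
$$
h_N=A_{D/2}(L)+\sum_{r=1}^D\frac{(-1)^r}r\sum_{j_1,\dots,j_r}\int_{T_r}p_N(j;\alpha)\,\omega_{j_1\dots j_r}(\alpha)\,d\alpha. \tag{4.3}
$$
If $\pi_j$ projects on the $j$-th coordinate of $\mathbb C^n$, the weight is
$$
p_N(j;\alpha)=\frac1n\partial_y^{nN}\operatorname{tr}\big(\pi_{j_1}e^{y\alpha_1S}\cdots\pi_{j_r}e^{y\alpha_rS}\big)\Big|_{y=0}
=\frac{(nN)!}n\sum_k\prod_{i=1}^r\frac{\alpha_i^{k_i}}{k_i!}. \tag{4.4}
$$
The last sum runs over $k_i\ge0$ with $\sum k_i=nN$ and $k_i\equiv j_i-j_{i+1}\pmod n$, where $j_{r+1}=j_1$.

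**Theorem 3.** *Let $n=2$, $L=(L_1+L_2)/2$ and $W=(L_1-L_2)/2$. Let $\omega_r(\alpha)$ be the constant term of (4.1) with all insertions equal to $W$, and put $\beta=\alpha_1-\alpha_2+\dots-\alpha_r$. Then*
$$
a(L_1,L_2)=-\sum_{r=2,4,\dots,D}\frac2r\int_{T_r}\omega_r(\alpha)\ln|\beta|\,d\alpha, \tag{4.5}
$$
*whereas*
$$
A_{D/2}(L_1)+A_{D/2}(L_2)-2A_{D/2}(L)=\sum_{r=2,4,\dots,D}\frac2r\int_{T_r}\omega_r(\alpha)\,d\alpha. \tag{4.6}
$$

*Proof.* In terms of Pauli matrices, $S=\sigma_1$ and $X=W\sigma_3$. The trace $\operatorname{tr}(\sigma_3e^{y\alpha_1\sigma_1}\cdots\sigma_3e^{y\alpha_r\sigma_1})$ is $2\cosh(y\beta)$ for even $r$ and zero for odd $r$. Thus (4.3) states that
$$
h(s)=A_{D/2}(L)+\sum_{r=2,4,\dots,D}\frac1r\int_{T_r}|\beta|^{2s}\omega_r\,d\alpha
$$
at non-negative integers. The right side is holomorphic and bounded for $\operatorname{Re}s\ge-1/4$, so Carlson's theorem applies. Its value and derivative at zero give (4.6) and (4.5). ∎

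Thus the graphs that give the conformal anomaly also give the multiplicative anomaly, once they are weighted by $-\ln|\beta|$.

## 5. Explicit expressions in two, four and six dimensions

Integrals over $M$ use the Riemannian volume, and $R$ is the scalar curvature. For an endomorphism-valued tensor $X$, we write $X^2$ for its square with all indices contracted, for example $C^2=C^aC_a$.

**Example 1: $D=2$, any number of factors.** Let $L$ be the mean of the $L_j$. Its connection $\nabla$ is the mean connection. Write $\nabla^j=\nabla+C_j$, so that $\sigma_1(W_j)=-2iC_j^a\xi_a$.

Since $\sum W_j=0$, the term $\ln^2\Pi$ drops out of (3.2). Moreover,
$$
[x^2]\ln\Pi\;1=-\tfrac12\sum_j\big(W_j^2+[L,W_j]\big)+\tfrac12\sum_{i<j}[L_i,L_j].
$$
The commutators with $L$ are annihilated by $b_2$, and so is $[W_i,W_j]$, by (3.1). Therefore
$$
a=\frac12\sum_jb_2(W_j^2)=-\frac1{4\pi n}\sum_{i<j}\int_M\operatorname{tr}(C_i-C_j)^2. \tag{5.1}
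$$
The vanishing found in [4] for $D=2$ thus reflects the equality of the connections.

**Example 2: $D=4$, two factors with a common metric.** Write $\nabla^{1,2}=\nabla\pm C$ and $V_{1,2}=V\pm v$. Let $F_{ab}$ be the curvature of $\nabla$, and put
$$
\Omega_{ab}=\nabla_aC_b-\nabla_bC_a,\qquad \Sigma_{ab}=\nabla_aC_b+\nabla_bC_a.
$$
Then
$$
\begin{aligned}
a(L_1,L_2)=\frac1{16\pi^2}\int_M\operatorname{tr}\Big\{&v^2+2\Big(V-\frac R6\Big)C^2-\frac23(C^2)^2+\frac16\Omega^2+\frac1{18}\Sigma^2+\frac19(\nabla^aC_a)^2\\
&+\frac13F^{ab}[C_a,C_b]+\frac29[C_a,C_b][C^a,C^b]\Big\}.
\end{aligned} \tag{5.2}
$$

To prove this, note that the mean operator is $L=-\nabla^2+V-C^2$. By (4.2), $\omega_2$ is quadratic in $\alpha_1$, and by cyclicity it is symmetric in $\alpha_1,\alpha_2$. Hence
$$
\omega_2=b_2(W^2)+c\,\alpha_1\alpha_2,\qquad c=-\tfrac12b_4(W\operatorname{ad}_L^2W),\qquad \omega_4=b_4(W^4).
$$
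Both $c$ and $\omega_4$ depend only on principal symbols. The symbol of $W$ is $-2iC^a\xi_a$, and $\operatorname{ad}_L$ acts on symbols as $-2i\xi^a\nabla_a$. Eq. (3.1) and one integration by parts give
$$
c=\frac2{16\pi^2}\int_M\operatorname{tr}\Big(\tfrac12\Sigma^2+(\nabla^aC_a)^2\Big),\qquad
\omega_4=\frac4{16\pi^2}\int_M\operatorname{tr}\Big(3(C^2)^2+\tfrac12[C_a,C_b][C^a,C^b]\Big).
$$

On $T_4$, the variable $u=\alpha_1+\alpha_3$ has density $u(1-u)$. The required integrals are
$$
-\int_0^1\ln|1-2u|\,du=1,\qquad -\int_0^1u(1-u)\ln|1-2u|\,du=\frac29.
$$
So (4.5) equals $b_2(W^2)+\frac29c+\frac19\omega_4$, and (4.6) equals $b_2(W^2)+\frac16c+\frac1{12}\omega_4$. Subtracting,
$$
a=A_2(L_1)+A_2(L_2)-2A_2(L)+\frac c{18}+\frac{\omega_4}{36}.
$$
Up to terms involving only $g$, which cancel, one has [18]
$$
A_2(-\nabla^2+U)=\frac1{16\pi^2}\int_M\operatorname{tr}\Big(\frac12\Big(U-\frac R6\Big)^2+\frac1{12}F^2\Big).
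$$
The curvatures of $\nabla^{1,2}$ are $F_{ab}\pm\Omega_{ab}+[C_a,C_b]$. Substitution yields (5.2).

The first term of (5.2) is the result of [4, 5]. The next two cover the constant chemical potential of [6].

**Example 3: $D=6$, any number of factors with a common connection.** Put $V_{ij}=V_i-V_j$ and $B_2(x)=x^2-x+\frac16$. Then
$$
\begin{aligned}
a=\frac1{2n(4\pi)^3}\int_M\operatorname{tr}\Big\{&\sum_{i<j}\Big[\Big(\frac R6-\frac{V_i+V_j}2\Big)V_{ij}^2-\frac{1-n^2B_2\big(\frac{j-i}n\big)}6(\nabla V_{ij})^2\Big]\\
&-\frac12\sum_{i<j<k}[V_i,V_j]V_k\Big\}.
\end{aligned} \tag{5.3}
$$

For the proof, take $L=-\nabla^2$ and $W_j=V_j$. The operator in (4.2) now has order at most $m-r$, so only $m+r\le6$ contributes.

On the diagonal, the heat kernel is $(4\pi t)^{-3}(1+tR/6+\dots)$ and its first covariant derivative is $O(t^{-2})$. With $G_{ij}=(4\pi)^{-3}\int\operatorname{tr}\nabla^aV_i\nabla_aV_j$, this fact and (3.1) give
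$$
b_3(V_i\operatorname{ad}_LV_j)=G_{ij},\qquad b_4(V_i\operatorname{ad}_L^2V_j)=2G_{ij}.
$$
Consequently,
$$
\omega_{ij}=(4\pi)^{-3}\!\int\frac R6\operatorname{tr}V_iV_j-\alpha_1\alpha_2G_{ij},\qquad
\omega_{ijk}=(4\pi)^{-3}\!\int\operatorname{tr}V_iV_jV_k.
$$
It remains to differentiate the weights in (4.3), which are rational in $N$, at $N=0$. The weight for $r=1$ is constant.

For $r=2$ and $i\ne j$, let $\kappa\in\{1,\dots,n-1\}$ be the residue of $i-j$. Eq. (4.4) gives
$$
\int p_N\,d\alpha=\frac N{n(nN+1)},\qquad
\int p_N\alpha_1\alpha_2\,d\alpha=\frac{\sum_{l=0}^{N-1}(\kappa+nl+1)(nN-\kappa-nl+1)}{n\,(nN+1)_3}.
$$
The derivatives at zero are $1/n$ and $(1-n^2B_2(\kappa/n))/(6n)$. Because $\sum_jp_N(i,j;\alpha)=1/n$, the symmetric matrices of derivatives have zero row sums. This fixes the diagonal entries and gives the quadratic terms of (5.3).

For $r=3$, let $nw$ be the sum of the least non-negative residues of $i-j$, $j-k$ and $k-i$. Then
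$$
\int p_N\,d\alpha=\frac{(N-w+1)(N-w+2)}{2n(nN+1)(nN+2)}.
$$
Here $w=0$ for three equal indices, $w=2$ for distinct indices in increasing cyclic order, and $w=1$ otherwise. The derivatives at zero are respectively $3(1-n)/(4n)$, $-1/(4n)$ and $1/(4n)$. Their contribution to $(4\pi)^3a$ is
$$
\frac1{4n}\int_M\operatorname{tr}\Big((1-n)\sum_iV_i^3+\sum_{i\ne j}V_i^2V_j-\sum_{i<j<k}[V_i,V_j]V_k\Big),
$$
which is the cubic part of (5.3).

Eq. (5.3) shows that the order of the factors matters even for scalar potentials. For two positive operators $L_1,L_2$ with a common connection,
$$
\ln\det(L_1^2L_2^2)-\ln\det(L_1L_2L_1L_2)=-\frac1{24(4\pi)^3}\int_M\operatorname{tr}(\nabla V_{12})^2.
$$

## 6. The case of many factors

For $I\subset\{1,\dots,n\}$, let $a_I$ be the anomaly of the sub-product indexed by $I$, in the inherited order. For commuting Laplace-type operators, the theorem of [7] reads $na=2\sum_{|I|=2}a_I$. By (5.3), this fails for $D=6$ already with three scalar potentials, because $1-9B_2(1/3)=3/2$ differs from $1-4B_2(1/2)=4/3$. The following statement replaces it.

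**Theorem 4.** *For a common metric, even $D$ and $n>D$,*
$$
n\,a(L_1,\dots,L_n)=\sum_{k=2}^D(-1)^{k}\,k\binom{n-k-1}{D-k}\sum_{|I|=k}a_I. \tag{6.1}
$$
*In every even dimension there are $D$ such operators whose anomaly is non-zero, although that of every proper sub-product is zero.*

*Proof.* For $D=2$, (6.1) follows from (5.1). Let $D\ge4$, and let $\epsilon_j\in\{0,1\}$ be the indicator of $I$. Replacing $\delta_j$ by $\epsilon_j\delta_j$ in (3.2) gives
$$
|I|a_I=-\sum_{m=2}^D\frac1{(m-1)!}\,b_m\Big([x^m]\Big(\tfrac12\ln^2\Pi+H_{m-1}\sum_j\epsilon_j\,\ln\Pi\Big)1\Big).
$$
This is a polynomial in the $\epsilon_j$ of degree at most $D+1$. A monomial with $D+1$ distinct variables can arise only from the part of $[x^D]\ln\Pi$ containing $D$ distinct letters. By the Campbell–Hausdorff theorem, that part is a Lie polynomial in the $\delta_j$.

Left and right multiplications commute, so a bracket of the $\delta_j$ is left multiplication by the same bracket of the $L_j$. Applied to $1$, our Lie polynomial is thus a combination of operators
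$$
[L_i,Y]=[L,Y]+[W_i,Y],\qquad \operatorname{ord}Y\le D-1.
$$
The functional $b_D$ annihilates the first term by cyclicity. It annihilates the second by (3.1), since the order-$D$ symbol is a matrix commutator.

It follows that $|I|a_I=\sum_{J\subset I,\,|J|\le D}\phi(J)$ for some function $\phi$. Möbius inversion gives $\phi(J)=\sum_{I\subset J}(-1)^{|J|-|I|}|I|a_I$. Eq. (6.1) now follows from
$$
\sum_{i=0}^{D-k}(-1)^i\binom{n-k}i=(-1)^{D-k}\binom{n-k-1}{D-k}.
$$

For sharpness, take a flat $D$-torus with the trivial bundle $\mathbb C^D$. Put $L=-\Delta+1$ and $L_j=L+e_j\partial_1$ for $j=1,\dots,D$, where $e_j$ is the matrix unit in position $(j,j+1)$ modulo $D$. On constant-coefficient operators, $\Pi$ acts as $\prod_j(1+ue_j)$ with $u=x\partial_1$. A proper subset of the $e_j$ generates a nilpotent algebra, so its anomaly vanishes by (3.2).

For the full set, the only non-empty words of length at most $D$ with non-zero trace are the rotations of $e_1\cdots e_D$. Counting their occurrences in $\Pi^N$ gives
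$$
[u^D]\operatorname{tr}\Pi^N=\binom{N+D-1}D+(D-1)\binom{N+D-2}D=\frac{N^2(N+1)_{D-2}}{(D-1)!}.
$$
The coefficients of $N$ and $N^2$ show that $[u^D]\operatorname{tr}\ln\Pi=0$ and $[u^D]\frac12\operatorname{tr}\ln^2\Pi=1/(D-1)$. Eqs. (3.1) and (3.2) yield
$$
a=-\frac{(-1)^{D/2}(D-1)!!}{(D-1)\,D!\,(8\pi)^{D/2}}\operatorname{vol}M\ne0.\qquad\blacksquare
$$

## 7. When the anomaly vanishes

We now allow different metrics again and prove a converse to the vanishing result of [4].

**Theorem 5.** *Let $E$ be Hermitian, and let $L_1,L_2$ have unitary connections and Hermitian potentials. Then $a(L_1+\lambda,L_2+\lambda)$ vanishes for all $\lambda$ if and only if one of the following holds:*

1. *$D$ is odd;*
2. *$L_1=L_2$;*
3. *$D=2$, $g_1=g_2$ and $\nabla^1=\nabla^2$.*

*Proof.* Sufficiency follows from the Proposition, (4.5) and (5.1). For necessity, let $D=2q$. We compute the leading coefficient of the polynomial $a(\lambda)$.

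Suppose first that $g_1\ne g_2$. Feynman parametrization of the integral (A.2) for $c_0$ gives
$$
c_0(s)=\frac{\Gamma(2s-q)}{\Gamma(s)^2}\int_0^1[u(1-u)]^{s-1}\nu(u)\,du,
$$
where
$$
\nu(u)=\frac{\operatorname{rank}E}{(4\pi)^q}\int_M\det\big(ug_1^{-1}+(1-u)g_2^{-1}\big)^{-1/2}dx.
$$
At each point the integrand has the form $c\prod_i(1+u\gamma_i)^{-1/2}$. It is convex in $u$, and strictly convex where the metrics differ. Hence $w(u)=u\nu(1)+(1-u)\nu(0)-\nu(u)$ is positive on $(0,1)$.

The linear interpolant of $\nu$ contributes $\frac12(\nu(0)+\nu(1))\Gamma(2s-q)/\Gamma(2s)$ to $c_0$. Its derivative at zero cancels those of the single factors. By (2.4), the coefficient of $\lambda^q$ in $a(\lambda)$ is therefore
$$
\frac{(-1)^q}{2\,q!}\int_0^1\frac{w(u)}{u(1-u)}\,du\ne0.
$$

Suppose next that $g_1=g_2$, and define $C$ and $v$ as in Example 2. Adding $\lambda$ multiplies (4.1) by $e^{-t\lambda}$, so the highest power of $\lambda$ in (4.5) comes from the most singular power of $t$. This occurs for $r=2$. If $C\ne0$, (3.1) gives the leading term
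$$
\frac{2(-\lambda)^{q-1}}{(q-1)!\,(4\pi)^q}\int_M\operatorname{tr}(-C^2).
$$
It is non-zero because $C$ is anti-Hermitian. If $C=0$ and $q\ge2$, the leading term is
$$
\frac{(-\lambda)^{q-2}}{(q-2)!\,(4\pi)^q}\int_M\operatorname{tr}v^2,
$$
which vanishes only when $v=0$. ∎

## 8. Conclusions

The multiplicative anomaly of Laplace-type operators can be computed from second-order heat kernels in every dimension, with no commutativity assumption. For a common metric we have obtained three finite formulas: (1.4) in terms of heat-kernel coefficients, (3.2) in terms of residues, and, for two factors, (4.5) in terms of one-loop graphs. They reveal effects that constant potentials cannot show. These include gradient terms, dependence on the order of the factors, and anomalies that appear only in a product of $D$ operators.

For different metrics, our formula (1.3) is a convergent limit rather than a finite sum. Evaluating it in geometric terms, even on a surface, is a natural next problem. Manifolds with boundary have not been treated here.

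## Appendix: Proof of the Lemma

Give $\xi$, $\lambda$ and $\mu$ the weights $1$, $2$ and $2n$. The differential operator $P_\lambda+\mu$ is elliptic with parameter for $\lambda,\mu\ge0$. Its principal symbol is $p+\mu$, where $p=\prod_j(|\xi|_{g_j}^2+\lambda)$.

We use the following standard facts [14, 19]. For large $\lambda$ and all $\mu\ge0$, the inverse $G=(P_\lambda+\mu)^{-1}$ exists and is classical of order $-2n$ with parameter. An operator of order $-\nu<-D$ with parameter is trace class, with trace $O((\lambda^n+\mu)^{(D-\nu)/2n})$. The expansion of this trace is obtained by integrating the homogeneous components of the symbol. A fixed partition of unity is understood.

*Part (b).* The parametrix recursion gives the component of order $-2n-k$ of $G$ as a finite sum $\sum_lq_{k,l}(p+\mu)^{-1-l}$. Here $q_{k,l}(x,\xi,\lambda)$ is a matrix polynomial in $(\xi,\lambda)$ of weight $2nl-k$. For $k=0$ only $q_{0,0}=1$ occurs, and $l\ge1$ whenever $k\ge1$. The components of $G^K$ follow by differentiation in $\mu$.

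For an integer $K$ and $D/(2n)<\operatorname{Re}s<K$,
$$
\zeta(s|P_\lambda)=\frac{\Gamma(K)}{\Gamma(s)\Gamma(K-s)}\int_0^\infty\mu^{K-1-s}\operatorname{Tr}G^K\,d\mu. \tag{A.1}
$$
Insert the components with $k\le D$. The beta integral and homogeneity give (2.1), with
$$
c_k(s)=(2\pi)^{-D}\sum_l\frac{(s)_l}{l!}\int_{T^*M}\operatorname{tr}q_{k,l}\;p^{-s-l}\Big|_{\lambda=1}d\xi\,dx. \tag{A.2}
$$
The remainder in $\operatorname{Tr}G^K$ is $O((\lambda^n+\mu)^{-K-1/(2n)})$. Each $\lambda$-derivative lowers the order by two, because $\partial_\lambda G=-G(\partial_\lambda P_\lambda)G$. As $K$ is arbitrary, the assertions about $\rho$ follow.

For odd $k$ the integrand in (A.2) is odd in $\xi$, so $c_k=0$. For $|\xi|\ge1$, expansion of the integrand in powers of $\lambda$ gives terms of degree $-2ns-k-2j$ in $\xi$, with $j\ge0$. This yields the meromorphic continuation and the stated simple poles. A pole at $s=0$ is cancelled by $(s)_l$ when $k\ge1$. When $k=0$ it is absent, since the coefficient of $\lambda^j$ in $p^{-s}$ vanishes at $s=0$ for $j\ge1$.

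For $k=D$ and $\operatorname{Re}s\ge1$, the integrals in (A.2) are bounded because $p\ge1$. In the strip $-1/(4n)\le\operatorname{Re}s\le1$, subtract the leading homogeneous term on $|\xi|\ge1$. Its integral is $O(1/|s|)$, and what remains of the integrand is $O((1+|s|)|\xi|^{-D-2n\operatorname{Re}s-2})$. Thus $h$ is holomorphic and polynomially bounded.

*Part (a).* Take $m>D/2$, and write $P'=\partial_\lambda P_\lambda$. After $m$ derivatives in $\lambda$, the integral (A.1) converges near $s=0$. Differentiating in $s$ and integrating by parts $K-1$ times in $\mu$ gives
$$
\partial_\lambda^m\ln\det P_\lambda=-\int_0^\infty\operatorname{Tr}\partial_\lambda^mG\,d\mu.
$$
Every Leibniz term below has order less than $-D$, so cyclicity of the trace applies. Hence
$$
\operatorname{Tr}\partial_\lambda^mG=-\operatorname{Tr}\partial_\lambda^{m-1}(P'G^2)=\partial_\mu\operatorname{Tr}\partial_\lambda^{m-1}(P'G).
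$$
The trace $\operatorname{Tr}\partial_\lambda^{m-1}(P'G)$ tends to zero as $\mu\to\infty$. Therefore
$$
\partial_\lambda^m\ln\det P_\lambda=\operatorname{Tr}\partial_\lambda^{m-1}(P'P_\lambda^{-1}).
$$
With $U_j=(L_1+\lambda)\cdots(L_{j-1}+\lambda)$, one has
$$
P'P_\lambda^{-1}=\sum_jU_j(L_j+\lambda)^{-1}U_j^{-1}.
$$
Cyclicity removes the conjugations and leaves
$$
\partial_\lambda^m\ln\det P_\lambda=\sum_j\operatorname{Tr}\partial_\lambda^{m-1}(L_j+\lambda)^{-1}=\sum_j\partial_\lambda^m\ln\det(L_j+\lambda).
$$
So $\partial_\lambda^ma(\lambda)=0$. ∎
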